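\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}
\newtheorem{remar}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\NC}{\mathcal N}
\newcommand{\CL}{\mathcal C}
\newcommand{\SSS}{{\sf S}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{(\star)}
\newcommand{\two}{(\star\star)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\fix}{fix}

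\begin{document}
\title[A problem of Jones and Roberts on Artin conductors]
{A problem of Jones and Roberts on Artin conductors and root discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the generalized Riemann hypothesis, number fields of large degree have root discriminant at least $\Omega-o(1)$, where $\Omega=8\pi e^{\gamma}$. For root conductors of irreducible Artin representations, the known bound is $\Omega^{1/2}-o(1)$. Jones and Roberts asked whether it can be raised towards $\Omega$. We prove the bound $\Omega^{2/3}-o(1)$ in general. We prove the full bound $\Omega-o(1)$ in almost all degrees, and for all Galois groups without classical composition factors of large dimension, in particular for all solvable groups. These results follow from an unconditional comparison of conductors with discriminants, which rests on a theorem about finite primitive linear groups.
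\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with discriminant $D_F$, and let $\rd(F)=|D_F|^{1/[F:\QQ]}$ be its root discriminant. The problem of bounding $\rd(F)$ from below goes back to Minkowski. Its asymptotic form concerns the constant
$$\alpha:=\liminf_{[F:\QQ]\to\infty}\rd(F).$$
Put $\Omega:=8\pi e^{\gamma}=44.76\ldots$, where $\gamma$ is Euler's constant. By work of Odlyzko, Serre and Poitou, $\alpha\ge\Omega/2$ unconditionally, and $\alpha\ge\Omega$ under the Riemann hypothesis for Dedekind zeta functions (GRH); see \cite{O2}. Infinite towers of number fields show that $\alpha<78.43$ \cite{HMR}.

The same problem arises for {\it Artin representations}, that is, continuous representations $\rho:\Gal(\overline\QQ/\QQ)\to GL_n(\CC)$. If $\rho$ has conductor $f(\rho)$, its {\it root conductor} is $\delta(\rho):=f(\rho)^{1/n}$. For the permutation representation attached to $F$ this is $\rd(F)$. Let $\delta_1(n)$ be the least root conductor of an irreducible Artin representation of degree $n$. Odlyzko \cite{O1} bounded $\delta_1(n)$ by working with $\rho\otimes\bar\rho$, and Pizarro-Madariaga \cite{P1} refined his estimates. Under both GRH and Artin's holomorphy conjecture, this method gives
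\begin{equation}\label{old}
\liminf_{n\to\infty}\delta_1(n)\ge\Omega^{1/2}=6.69\ldots,
\end{equation}
see \cite[\S3]{JR}. As far as we know, this is the best general bound in the literature.

Jones and Roberts \cite[\S9]{JR} asked whether $\Omega^{1/2}$ can be moved at least part of the way to $\Omega$, and speculated that it can be replaced by $\Omega$ itself. They obtained $\Omega$, under the same conjectures, for sequences of characters whose values satisfy certain smallness conditions. Our first theorem answers their question.

\begin{theorem}\label{main1}
We have
$$\alpha^{2/3}\le\liminf_{n\to\infty}\delta_1(n)\le\alpha.$$
In particular, the limit inferior is at least $\Omega^{2/3}=12.60\ldots$ under GRH, and at least $(\Omega/2)^{2/3}=7.94\ldots$ unconditionally.
\end{theorem}

Even the unconditional constant exceeds the one in (\ref{old}). The upper bound makes precise the result of \cite{P2} that the limit inferior is finite. We never use Artin's conjecture, and GRH enters only through the inequality $\alpha\ge\Omega$. Proofs of both conjectures have recently been announced (see \cite{Li} and the references there), but nothing below depends on them.

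The next theorem gives the bound predicted by Jones and Roberts in all degrees outside a very thin set.

\begin{theorem}\label{main2}
Let $B<\alpha$. For $T\ge2$, the number of $n\le T$ with $\delta_1(n)\le B$ is $O_B(\log T)$. In particular, under GRH this holds for every $B<\Omega$.
\end{theorem}

Instead of excluding some degrees, one can exclude some composition factors. By a {\it classical group of dimension $m$} we mean a simple group $PSL_m(q)$, $PSU_m(q)$, $PSp_m(q)$ or $P\Omega^{\eps}_m(q)$. Let $\CL$ be a class of finite groups closed under taking quotients. Define $\alpha_{\CL}$ in the same way as $\alpha$, using only the fields whose normal closure has Galois group in $\CL$. Let $\beta_{\CL}$ be the limit inferior of $\delta(\rho)$, as $\dim\rho\to\infty$, over the irreducible Artin representations with image in $\CL$. The value $\infty$ is allowed for both.

\begin{theorem}\label{main3}
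Suppose that the classical composition factors of the groups in $\CL$ have bounded dimension. Then $\beta_{\CL}=\alpha_{\CL}$.
\end{theorem}

\begin{corol}\label{main3c}
Let $B<\alpha$ and $m\ge1$. Among the irreducible Artin representations with root conductor at most $B$, all but finitely many have an image with a classical composition factor of dimension greater than $m$. In particular, only finitely many have solvable image.
\end{corol}

The possible exceptions can be described closely. Let $W$ be a projective representation of a finite group, with image $X<PGL(W)$. We say that $W$ is {\it of Weil type over $\FF_q$} in either of the following cases.

(W1) $q$ is prime, $\dim W=q^m$, and $X$ has an abelian minimal normal subgroup of order $q^{2m}$ which is irreducible on $W$.

(W2) $X$ is almost simple with socle $PSp_{2m}(q)$, $q$ odd, or $PSU_m(q)$, and the socle acts through an irreducible Weil representation. Thus $\dim W$ is $(q^m\pm1)/2$, $(q^m-(-1)^m)/(q+1)$ or $(q^m+(-1)^mq)/(q+1)$.

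\begin{theorem}\label{main4}
For each $B<\alpha$ there is a constant $C$ with the following property. Let $\rho$ be an irreducible Artin representation with $\delta(\rho)\le B$ and $\dim\rho>C$. Then $\rho=\Ind_K^{\QQ}\psi$, where $[K:\QQ]\le C$ and the projective representation defined by $\psi$ has the form $U\otimes W$, with $\dim U\le C$ and $W$ of Weil type over a field of order at most $C$.
\end{theorem}

We do not prove that $\liminf\delta_1(n)\ge\Omega$ without any restriction. Theorem \ref{main4} reduces that statement to the representations it lists, and we cannot exclude these.

All the above results come from one theorem on finite groups. In \S2.1 we define a {\it rational deviation} $d(x)\in[0,1]$ for elements $x\in PGL(V)$ of finite order. It is a Galois-averaged form of the deviation $\dim V-|\Tr(g)|$ studied by Guralnick and Tiep \cite{GT}, divided by $\dim V$. If $x$ acts on a finite non-empty set $\Sigma$, we write $\mov_\Sigma(x)$ and $\fix_\Sigma(x)$ for the proportions of points moved and fixed by $x$. A subgroup of $PGL(V)$ is {\it primitive} if it is irreducible and does not permute the summands of any proper direct sum decomposition of $V$.

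\begin{theorem}\label{main5}
For all $\eps>0$ and $M\ge1$ there is a constant $C=C(\eps,M)$ such that the following statements hold for every finite primitive subgroup $X<PGL(V)$, where $V$ is a complex space with $\dim V>C$.

{\rm (i)} There is a finite non-empty $X$-set $\Sigma$, with all orbits of size at least $M$, such that $\mov_\Sigma(x)\le(3/2+\eps)\,d(x)$ for all $x\in X$.

{\rm (ii)} Either {\rm (i)} holds with $1+\eps$ in place of $3/2+\eps$, or both of the following hold.

\hspace{5mm}{\rm (a)} $V=U\otimes W$ as a projective representation of $X$, with $\dim U\le C$ and $W$ of Weil type over a field of order at most $C$.

\hspace{5mm}{\rm (b)} $X$ has a classical composition factor of dimension at least $M$.
\end{theorem}

The constant $3/2$ is best possible, cf.\ Example \ref{sharp}. The link with arithmetic is that the logarithm of the conductor of a character $\chi$ is a non-negative combination of the numbers $\chi(1)-\chi(g)$. Jones and Roberts \cite[\S4]{JR} used this fact to compare $\chi$ with an auxiliary character. Theorem \ref{main5} supplies a suitable auxiliary permutation character for every large primitive group. Its proof follows the usual division of primitive groups into almost simple, extraspecial, tensor induced and tensor decomposable ones, as in \cite{GT}. It uses the classification of finite simple groups, together with character bounds of Gluck, Roichman, and Larsen, Shalev and Tiep. We do not make the constants explicit.

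\section{Preliminaries}

\subsection{Deviations}
For $g\in GL(V)$ of finite order, put $\tau(g):=\Tr(g)/\dim V$. Let $t(g)$ be the mean of $\tau(g^k)$ over $k\in(\ZZ/e\ZZ)^\times$, where $e$ is any multiple of the order of $g$. For a root of unity $\zeta$ of order $e$, viewed as a $1\times1$ matrix, we have $t(\zeta)=\mu(e)/\varphi(e)$, where $\mu$ and $\varphi$ are the functions of M\"obius and Euler. Hence
\begin{equation}\label{roots}
t(\zeta)\le1/2\ \text{ if }\zeta\ne1,\qquad t(\zeta)\ge-1/2\ \text{ if }\zeta\ne-1.
\end{equation}
In general, $t(g)$ is the mean of $t(\zeta)$ over the eigenvalues $\zeta$ of $g$.

Let $x\in PGL(V)$ have finite order. By a {\it lift} of $x$ we always mean a preimage of finite order in $GL(V)$. Define
\begin{align*}
r(x)&:=\max\{|\tau(g)|\ :\ g\text{ lifts a generator of }\langle x\rangle\},\\
s(x)&:=\sup\{t(g)\ :\ g\text{ lifts }x\},\qquad d(x):=1-s(x).
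\end{align*}

\begin{lemma}\label{basic}
For projective transformations $x,y$ of finite order,
$$0\le s(x)\le r(x)\le1,\qquad r(x\otimes y)\le r(x)r(y),\qquad s(x\otimes y)\le s(x).$$
\end{lemma}

\begin{proof}
Let $g$ lift $x$, and let $\zeta$ have order $\ell^2$ for a prime $\ell$ not dividing the order of $g$. Then $t(\zeta g)=0$, so $s(x)\ge0$. The inequalities involving $r$ are immediate from the definitions. Finally, every lift of $x\otimes y$ has the form $g\otimes h$ for lifts $g$ of $x$ and $h$ of $y$. The number $t(g\otimes h)$ is the mean of $t(\zeta g)$ over the eigenvalues $\zeta$ of $h$, so it is at most $s(x)$.
\end{proof}

\subsection{Conductors}
We will use the fact that only finitely many Artin representations have a given degree and bounded conductor \cite{ABCZ}. The remaining arithmetic input is the following lemma.

\begin{lemma}\label{cond}
Let $\rho=\Ind_K^{\QQ}\psi$ be an Artin representation, let $L$ be the fixed field of its kernel, and let $X$ be the projective image of $\psi$.

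{\rm (i)} $K\subseteq L$ and $\rd(K)\le\delta(\rho)$.

{\rm (ii)} Let $\theta\ge1$. Suppose that $\Sigma$ is a finite non-empty $X$-set with all orbits of size at least $M$, and that $\mov_\Sigma(x)\le\theta\,d(x)$ for all $x\in X$. Then some subfield $F$ of $L$ satisfies $[F:\QQ]\ge M$ and $\rd(F)\le\delta(\rho)^\theta$.
\end{lemma}

\begin{proof}
The inclusion $K\subseteq L$ is clear. Put $G:=\Gal(L/K)$. For each prime $\mathfrak p$ of $K$, let $G_0\ge G_1\ge\cdots$ be the ramification groups at a prime of $L$ above $\mathfrak p$. By \cite[Chapter VI]{Se}, the exponent of $\mathfrak p$ in the conductor $\mathfrak f(\phi)$ of a character $\phi$ of $G$ is
$$\frac1{|G_0|}\sum_{i\ge0}\sum_{g\in G_i}(\phi(1)-\phi(g)),$$
and $f(\Ind_K^{\QQ}\phi)=|D_K|^{\phi(1)}N_{K/\QQ}\mathfrak f(\phi)$. So there is a function $w\ge0$ on $G$, independent of $\phi$, such that
\begin{equation}\label{weights}
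\log\delta(\Ind_K^{\QQ}\phi)=\log\rd(K)+\sum_{g\in G}w(g)\Bigl(1-\frac{\phi(g)}{\phi(1)}\Bigr).
\end{equation}
Since the $G_i$ are subgroups, $w(g)$ depends only on $\langle g\rangle$. Writing $\bar g$ for the image of $g$ in $X$, we get
$$\log\delta(\rho)-\log\rd(K)=\sum_gw(g)\bigl(1-t(\psi(g))\bigr)\ge\sum_gw(g)\,d(\bar g)\ge0.$$
This proves (i). Now let $\phi$ be the permutation character of $G$ on $\Sigma$. By (\ref{weights}),
$$\log\delta(\Ind_K^{\QQ}\phi)\le\log\rd(K)+\theta\sum_gw(g)\,d(\bar g)\le\theta\log\delta(\rho).$$
The left side is a weighted mean of the numbers $\log\rd(F)$, where $F$ runs over the fixed fields of the point stabilizers. Each of these fields has degree at least $M$, and (ii) follows.
\end{proof}

\subsection{Tensor indecomposable modules}
Tensor decompositions are always understood projectively. Every primitive module is a tensor product of tensor indecomposable ones, and each factor is again primitive. We recall the standard description of these factors.

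\begin{lemma}\label{clifford}
Let $V$ be a space of dimension $>1$ over an algebraically closed field, and let $X<PGL(V)$ be finite, primitive and tensor indecomposable. Let $N$ be a minimal normal subgroup of $X$. Then $N$ is irreducible, $C_X(N)\le N$, and one of the following holds.

{\rm (i)} $N$ is elementary abelian, and commutators of lifts define a non-degenerate pairing on $N$.

{\rm (ii)} $N=S_1\times\cdots\times S_k$ with the $S_i$ non-abelian simple, $V=V_1\otimes\cdots\otimes V_k$ with $S_i$ irreducible on $V_i$, and $X$ permutes the factors transitively.
\end{lemma}

\begin{proof}
By primitivity, the preimage of $N$ in $GL(V)$ is homogeneous on $V$. So $X$ preserves a decomposition $V=U\otimes W$ in which $N$ acts trivially on $U$ and irreducibly on $W$. As $N\ne1$, we have $\dim W>1$, whence $\dim U=1$. If $N$ is abelian, the pairing is non-degenerate by Schur's lemma. Otherwise the preimages of distinct $S_i$ commute, because the $S_i$ are perfect, and this gives (ii).

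An element of $C_X(N)$ acts on the preimage of $N$ through multiplication by a linear character of $N$. In (i) every such character comes from an element of $N$, and in (ii) it is trivial. Schur's lemma now gives $C_X(N)\le N$.
\end{proof}

We return to complex spaces. Suppose that $x$ has finite order and permutes $k$ tensor factors of dimension $a$ with $c$ cycles. Then the traces of its lifts have absolute value at most $a^c$, see \cite[\S2.6]{GT}. Consequently,
\begin{equation}\label{tind}
r(x)\le a^{-j/2}\quad\text{if $x$ moves exactly $j$ of the factors.}
\end{equation}

\subsection{Groups of extraspecial type}
The bound for $r(x)$ in the next lemma is well known, cf.\ \cite{Ho}. The bound for $s(x)$ is the source of the exponent $2/3$.

\begin{lemma}\label{heis}
Let $A<PGL(W)$ be an irreducible elementary abelian $p$-group. Let $1\ne x\in PGL(W)$ have finite order and normalize $A$, and put $c:=|[A,x]|$. Then
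$$r(x)^2\le\min\{1/c,1/2\},\qquad s(x)\le1/2.$$
\end{lemma}

\begin{proof}
The commutator pairing makes $A$ a symplectic space over $\FF_p$, and lifts of the elements of $A$ form a basis of $\End(W)$. Conjugation by a lift $g$ of $x$ permutes the lines spanned by this basis. The lines it stabilizes are indexed by $C_A(x)$, and it acts on them through a linear character of $C_A(x)$. Therefore
\begin{equation}\label{howe}
|\Tr(g)|^2\in\{0,|C_A(x)|\}.
\end{equation}
If $c=1$, the character is nontrivial because $g$ is not scalar, and so $\Tr(g)=0$. The same applies to all generators of $\langle x\rangle$. This proves the bound for $r(x)$, and also the bound for $s(x)$ unless $c=p\in\{2,3\}$.

In that case $x$ acts on $A$ as a transvection. Choose a non-degenerate plane $A_1\le A$ containing $[A,x]$. Then $x$ acts nontrivially on $A_1$, and normalizes the algebra of $p\times p$ matrices spanned by the lifts of $A_1$. By Lemma \ref{basic} we may therefore assume that $A=A_1$ and $\dim W=p$.

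If $\Tr(g)=0$ then $t(g)=0$. If $1$ is not an eigenvalue of $g$, then $t(g)\le1/2$ by (\ref{roots}). So by (\ref{howe}) we may assume that $|\Tr(g)|^2=p$ and that $1$ is an eigenvalue. We average the equation $|\Tr(g)|^2=p$ over its Galois conjugates. If $p=2$ and the eigenvalues are $1,a$, this gives $t(a)=0$, whence $t(g)=1/2$. If $p=3$ and the eigenvalues are $1,a,b$, it gives $t(a)+t(b)+t(a/b)=0$, whence $3t(g)=1-t(a/b)$. Here $a\ne-b$, since $\Tr(g)\ne1$. So $t(g)\le1/2$ by (\ref{roots}).
\end{proof}

\subsection{The conditions $\one$ and $\two$}
In the rest of this section and in \S\S3, 4 we consider {\it sequences} of finite irreducible subgroups $X<PGL(V)$ with $\dim V\to\infty$, and we omit the index from the notation. Terms $o(1)$ tend to $0$ along the sequence, uniformly in the group elements involved. A {\it large $X$-set} is a sequence of finite non-empty $X$-sets whose smallest orbit size tends to infinity. For instance, $X$ acting regularly on itself is large, as $|X|\ge(\dim V)^2$.

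We will use two conditions on such a sequence.

\smallskip
$\one$: There is a large $X$-set $\Sigma$ such that, for all $x\in X$,
$$\mov_\Sigma(x)\le(1+o(1))(1-r(x)).$$

$\two$: There is a large $X$-set $\Sigma$ such that, for all $1\ne x\in X$,
$$r(x)^2\le\min\{\fix_\Sigma(x),1/2\}+o(1),\qquad s(x)\le1/2+o(1).$$

\smallskip
Condition $\one$ implies that $\mov_\Sigma(x)\le(1+o(1))\,d(x)$. Condition $\two$ implies, for $x\ne1$, that $d(x)\ge1/2-o(1)$ and hence
\begin{equation}\label{threehalves}
\mov_\Sigma(x)\le1-s(x)^2+o(1)=(1+s(x))\,d(x)+o(1)\le(3/2+o(1))\,d(x).
\end{equation}

\begin{lemma}\label{crit}
Each of the following implies $\one$.

{\rm (i)} The group induced by $X$ on some tensor factor of $V$ satisfies $\one$.

{\rm (ii)} $r(x)=o(1)$ for all $x\ne1$.

{\rm (iii)} There is a large $X$-set $\Sigma$ with $r(x)\le\min\{\fix_\Sigma(x),3/4\}+o(1)$ for all $x\ne1$.

{\rm (iv)} There are a large $X$-set $\Sigma$, a constant $0<\kappa<1$ and a function $j:X\to\ZZ_{\ge0}$ such that $r(x)\le\kappa^{j(x)}$, the elements with $j(x)=0$ act trivially on $\Sigma$, and, for each fixed $k$, the elements with $j(x)\le k$ satisfy $\mov_\Sigma(x)=o(1)$.
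\end{lemma}

\begin{proof}
For (i) use Lemma \ref{basic}, and for (ii) take $\Sigma=X$. In (iii) we have $\mov_\Sigma(x)\le1-r(x)+o(1)$ and $1-r(x)\ge1/4-o(1)$ for $x\ne1$. For (iv), fix $k\ge1$. If $1\le j(x)\le k$, then eventually $\mov_\Sigma(x)\le1-\kappa\le1-r(x)$. If $j(x)>k$, then $\mov_\Sigma(x)\le1\le(1-r(x))/(1-\kappa^k)$. As $k$ is arbitrary, $\one$ follows.
\end{proof}

The {\it mixture} of finitely many $X$-sets is a disjoint union of copies of them, in which each of the given sets contributes the same total number of points. Its function $\mov$ is the mean of their functions $\mov$.

\section{Almost simple groups}

In this section we prove the following result.

\begin{propo}\label{as}
Suppose that $X$ is almost simple, that its socle $S$ is irreducible on $V$, and that $\dim V\to\infty$. After passing to a subsequence, one of the following holds.

{\rm (i)} Condition $\one$ holds.

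{\rm (ii)} Condition $\two$ holds, $V$ is as in {\rm (W2)} with $q$ fixed, and the dimension of the classical group $S$ tends to infinity.
\end{propo}

Clearly $|S|\to\infty$. By the classification of finite simple groups, we may assume that $S$ is alternating, or of Lie type over $\FF_q$ with $q\to\infty$, or classical of a fixed type over a fixed field.

\subsection{Alternating groups}
Let $S=\AAA_n$ with $n\to\infty$, so that $X\le\SSS_n$. We show that $\one$ holds with $\Sigma=\{1,\ldots,n\}$. Let $x\ne1$ move $u$ points, and let $g$ lift $x$. All generators of $\langle x\rangle$ move $u$ points, so it suffices to prove that
\begin{equation}\label{alt}
1-|\tau(g)|\ge(1-o(1))\,u/n.
\end{equation}
Write $\chi^\lambda$ for the character of $\SSS_n$ labeled by $\lambda\vdash n$, and $\lambda'$ for the conjugate partition. We may assume that $\log(\dim V)/\log n$ is bounded or tends to infinity.

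\smallskip
1) Suppose that it is bounded. Faithful characters of $2\AAA_n$ have degree exponential in $n$ \cite{Wa}. Also, a polynomial bound on $\chi^\lambda(1)$ forces $n-\max\{\lambda_1,\lambda_1'\}$ to be bounded \cite{Ra}. So we may assume that $X$ acts projectively through $\chi^\lambda$, where $\lambda=(n-k,\sigma)$ for a fixed $k\ge1$ and a fixed $\sigma\vdash k$.

By Pieri's rule,
$$\Phi:=\Ind_{\SSS_{n-k}\times\SSS_k}^{\SSS_n}(1\times\chi^\sigma)=\chi^\lambda+\Psi,$$
where $\Psi$ is a sum of boundedly many $\chi^\nu$ with $\nu_1>n-k$. Each such $\chi^\nu$ is a constituent of the permutation character on ordered $(k-1)$-tuples. The function $\phi\mapsto\phi(1)-\phi(x)$ is additive and non-negative on characters of $\SSS_n$. Hence
$$\Psi(1)=O(n^{k-1}),\qquad\Psi(1)-\Psi(x)=O(un^{k-2}).$$
A $k$-set which is stabilized but not fixed pointwise by $x$ contains a moved point together with its image. Thus $\Phi(x)=\chi^\sigma(1)\binom{n-u}k+O(un^{k-2})$. It follows that $\chi^\lambda(1)=\chi^\sigma(1)\binom nk(1+O(1/n))$, that $\chi^\lambda(x)/\chi^\lambda(1)\ge-O(1/n)$, and that
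$$\chi^\lambda(1)-\chi^\lambda(x)=\chi^\sigma(1)\left(\binom nk-\binom{n-u}k\right)+O(un^{k-2}).$$
Since $\binom{n-u}k\le(1-u/n)\binom nk$, we obtain (\ref{alt}).

\smallskip
2) Suppose that $\dim V$ grows faster than every power of $n$. Let $\Phi$ be the character of $\SSS_n$ induced from the $X$-module $\End(V)$. Then $|\tau(g)|^2\le2\Phi(x)/\Phi(1)$. If $u\le n-2$, then $x$ commutes with a transposition, and so $|\tau(g)|^2=\Phi(x)/\Phi(1)$.

Roichman \cite{Ro} proved that there are absolute constants $b>0$ and $0<a<1$ such that, for $n>4$,
$$|\chi^\lambda(x)|/\chi^\lambda(1)\le\max\{\lambda_1/n,\lambda_1'/n,a\}^{bu}.$$
Fix $k\ge3/b$. As $V$ is irreducible, $\chi^\lambda$ has multiplicity at most $\chi^\lambda(1)$ in $\Phi$. So the constituents with $\max\{\lambda_1,\lambda_1'\}>n-k$ have total degree $O(n^{2k})=o(\Phi(1)/n)$. Therefore
$$\Phi(x)/\Phi(1)\le e^{-bku/n}+o(1/n)=e^{-bku/n}(1+o(1/n)).$$
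For large $n$ this gives $|\tau(g)|^2\le e^{-2bku/(3n)}$, both when $2\le u\le n-2$ and when $u\ge n-1$. By concavity, $1-|\tau(g)|\ge(1-e^{-bk/3})\,u/n$. Since $k$ can be arbitrarily large, (\ref{alt}) follows.

\subsection{Groups of Lie type over large fields}
Let $\tilde S$ be the derived subgroup of the preimage of $S$ in $GL(V)$. It is a finite irreducible quasi-simple group. Let $g$ lift $1\ne x\in X$. By Schur's lemma, the mean of $y^{-1}gy$ over $y\in\tilde S$ is the scalar $\tau(g)$. Hence
\begin{equation}\label{comm}
|\tau(g)|^2=\frac1{|\tilde S|}\sum_{y\in\tilde S}\tau(g^{-1}y^{-1}gy).
\end{equation}
These commutators lie in $\tilde S$, and their images in $S$ are uniformly distributed on a set of size $|x^S|$.

Let $S$ be of Lie type over $\FF_q$. By Gluck's theorem \cite{Gl}, $|\tau(z)|=O(q^{-1/2})$ for all non-central $z\in\tilde S$, with an absolute implied constant. So (\ref{comm}) gives
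$$r(x)^2\le O(q^{-1/2})+1/|x^S|.$$
Now $|x^S|\to\infty$, because $S$ acts faithfully on $x^S$. If $q\to\infty$, then $\one$ holds by Lemma \ref{crit}(ii).

\subsection{Classical groups}
Let $q$ be a fixed power of a prime $p$. Let $S=L/Z(L)$, where $L$ is $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$ or $\Omega_n^{\eps}(q)$, and $n\to\infty$. In the orthogonal case we take $q$ odd if $n$ is odd. Let $\NC=\FF^n$ be the natural module, where $\FF=\FF_{q^2}$ in the unitary case and $\FF=\FF_q$ otherwise. Implied constants may depend on $q$.

For large $n$, the universal cover $\hat L$ of $S$ is $L$ or the corresponding spin group, and its center has order prime to $p$. Every automorphism of $S$ is induced by a semilinear similarity of $\NC$ or, in the linear case, by a semilinear isomorphism $\NC\to\NC^*$; see \cite{KL}. For $x\in X$, let $e(x)$ be the least value of $\rank(\hat x-1)$ over the {\it linear} maps $\hat x\in GL(\NC)$ inducing $x$. Put $e(x)=\infty$ if there is no such map. Set
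$$c(x):=|\FF|^{e(x)}.$$
Then $c(x)$ depends only on $\langle x\rangle$, and $c(x)\ge2$ for $x\ne1$.

The {\it support} of $z\in\hat L$ is the codimension of its largest eigenspace on $\NC\otimes\overline\FF$. By \cite[Theorem 1.2.1]{LST}, for every nontrivial irreducible character $\chi$ of $\hat L$,
\begin{equation}\label{lst}
|\chi(z)|/\chi(1)\le q^{-\sqrt k/481}\quad\text{if $z$ has support at least }k.
\end{equation}
We first extend this qualitatively to automorphisms.

\begin{lemma}\label{large}
For each $\eta>0$ there is a constant $e_0$ such that, for large $n$, we have $r(x)^2\le\eta$ whenever $e(x)>e_0$.
\end{lemma}

\begin{proof}
1) Fix $j$. We claim that $|x^S|\gg_j|\FF|^{jn}$ if $e(x)>4j$.

Suppose first that $x$ is induced by a semilinear map $\hat x$ of $\NC$. Choose $v_1,\ldots,v_i$, with $i\le j$ as large as possible, such that $v_1,\hat xv_1,\ldots,v_i,\hat xv_i$ are linearly independent. Let $U$ be their span and let $U'$ be a complement. If $i<j$, then $\hat xv\in U+\FF v$ for all $v\in U'$. By additivity there is a single scalar $\lambda$ with $\hat xv\equiv\lambda v\pmod U$ for all $v\in U'$. Here $\lambda\ne0$, since $\dim U'>\dim U$. It follows that $\hat x$ is linear and that $\rank(\hat x-\lambda)\le2\dim U\le4j$, a contradiction. So $i=j$.

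If $y\in L$ fixes $v_1,\ldots,v_j$, then $y\hat xy^{-1}$ sends $v_l$ to $y\hat xv_l$. By Witt's lemma, the isometries fixing $v_1,\ldots,v_j$ carry $(\hat xv_1,\ldots,\hat xv_j)$ to $\gg_j|\FF|^{jn}$ different tuples. Indeed, apart from linear independence, each new vector is subject to at most $2j$ linear conditions and one quadratic or Hermitian condition. Since $L$ has bounded index in the full isometry group, and there are boundedly many scalars, the claim follows.

If $x$ is induced by $\hat x:\NC\to\NC^*$, take any independent $v_1,\ldots,v_j$. Their pointwise stabilizer in $GL(\NC)$ is transitive on the independent $j$-tuples of functionals with prescribed values at the $v_l$. So the same count applies.

2) Choose $k$ with $q^{-\sqrt k/481}\le\eta/2$, and take $j=2k+1$ and $e_0=4j$. For large $n$, each element of $S$ of support at most $k$ is represented by a matrix $1+R$ over $\FF$ with $\rank R\le k$. There are at most $|\FF|^{2kn}$ such matrices. If $e(x)>e_0$, then (\ref{comm}) and (\ref{lst}) give
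$$r(x)^2\le\eta/2+|\FF|^{2kn}/|x^S|=\eta/2+o(1).\qedhere$$
\end{proof}

For bounded $e(x)$ we restrict to subgroups of Heisenberg type, a method going back to Landazuri and Seitz \cite{LS}. For linear and unitary groups, precise asymptotics for characters of bounded level at such elements are given in \cite{LT}.

\begin{lemma}\label{small}
Fix $e_0$, and let $x$ be an automorphism of $S$ with $1\le e(x)\le e_0$. Let $W\ne0$ be any $\CC\hat L$-module without nonzero fixed vectors. Let $g\in GL(W)$ have finite order and act on $\hat L$ by conjugation as $x$ does. The following estimates hold uniformly in $x$, $W$ and $g$.

{\rm (i)} If $L$ is linear, orthogonal, or symplectic with $q$ even, then $|\tau(g)|\le c(x)^{-1}+o(1)$.

{\rm (ii)} If $L$ is unitary, or symplectic with $q$ odd, then $|\tau(g)|\le c(x)^{-1/2}+o(1)$ and $t(g)\le1/2+o(1)$.
\end{lemma}

\begin{proof}
1) Fix $h\ge1$, and choose $\hat x$ with $\rank(\hat x-1)=e(x)$. For large $n$, the map $\hat x$ is an isometry, and there is a decomposition
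$$\NC=E\oplus Y_1\oplus\cdots\oplus Y_h$$
such that $\hat x$ stabilizes $E$ and acts trivially on each $Y_i$. Here $\dim Y_i=2$ in the linear case. In the other cases the sum is orthogonal, and $Y_i$ is a sum of two hyperbolic planes in (i) and a single hyperbolic plane in (ii).

In the classical group of $E\oplus Y_i$, let $Q_i$ be the unipotent radical of the stabilizer of a maximal totally singular subspace of $Y_i$. In the linear case, use instead the stabilizer of a flag $\FF v\subset\FF v\oplus E$ with $0\ne v\in Y_i$. Then $\hat x$ normalizes $Q_i$, and these groups have the following standard properties.

(a) $Z_i:=[Q_i,Q_i]$ is central in $Q_i$ and has order $q$. It stabilizes $Y_i$ and acts trivially on the other summands.

(b) As an $\langle\hat x\rangle$-module, $Q_i/Z(Q_i)$ is $E\oplus E^*$ in the linear case, $E\oplus E$ in the other cases of (i), and $E$ in (ii).

(c) Composing the commutator map with any nontrivial character of $Z_i$ gives a non-degenerate pairing on $Q_i/Z(Q_i)$.

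\noindent For (c), note that in the three cases of (b) the commutator map is, up to a scalar, $f(v')-f'(v)$, $(v_1,v_2')-(v_2,v_1')$ and $(v,v')-(v',v)$ respectively.

2) The $p$-groups $Q_i$ and $Z:=Z_1\times\cdots\times Z_h$ lift uniquely to $\hat L$. The group $Z$ commutes with $g$ and with every $Q_i$. Write $W=\bigoplus_\lambda W_\lambda$, where $\lambda$ runs over the characters of $Z$. An element of $Z$ with $k$ nontrivial coordinates has support at least $k$. Averaging (\ref{lst}) over $Z$, we get
$$\dim W_1\le\eta_h\dim W,$$
where $\eta_h$ depends only on $h$ and $q$, and $\eta_h\to0$ as $h\to\infty$.

Let $\lambda\ne1$, and choose $i$ with $\lambda|_{Z_i}\ne1$. The element $g$ permutes the $Q_i$-isotypic components of $W_\lambda$. The components which it does not stabilize contribute nothing to the trace of any generator of $\langle g\rangle$. A stable component has the form $\Theta\otimes R$, with $Q_i$ irreducible on $\Theta$ and trivial on $R$, and $g$ acts on it as $g_1\otimes g_2$. By (c), the image $A$ of $Q_i$ in $PGL(\Theta)$ is $Q_i/Z(Q_i)$. By (b), $|[A,g_1]|$ equals $c(x)^2$ in (i) and $c(x)$ in (ii).

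Lemmas \ref{heis} and \ref{basic} now give the asserted bounds, without error term, on each stable component. So they hold on $W$ with error at most $\eta_h$. Since $h$ is arbitrary, we are done.
\end{proof}

\begin{lemma}\label{nonweil}
In Lemma {\rm\ref{small}(ii)}, suppose that $W$ is irreducible and is not a Weil module. Then $|\tau(g)|\le c(x)^{-1}+o(1)$.
\end{lemma}

\begin{proof}
We keep the notation of the last proof; here $\hat L=L$. Let $\chi$ be the character of $W$, and let $\pi$ be the permutation character of $L$ on the vectors of $\NC$. Let $L_E$ be the pointwise stabilizer of $Y_1\oplus\cdots\oplus Y_h$ in $L$, so that $L_E$ is $SU(E)$ or $Sp(E)$.

Suppose that $\lambda|_{Z_i}\ne1$. Now $Z_i=Z(Q_i)$, and $Q_i$ has a unique irreducible module $\Theta$ lying over $\lambda|_{Z_i}$. It has dimension $|E|^{1/2}$. By \cite{Ge}, $\Theta$ extends to $Q_iL_E$, and its character on $L_E$ is contained in the restriction of a reducible Weil character $\omega$ of $L$, which satisfies $|\omega|^2=\pi$. Thus $W_\lambda=\Theta\otimes R_\lambda$ for an $L_E$-module $R_\lambda$, and $g$ acts as $g_1\otimes g_2$ with $g_1,g_2$ of finite order. As $L_E$ is perfect, $g_2$ acts on $L_E$ as $\hat x|_E$ does.

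Write $R_\lambda=R_\lambda^0\oplus R_\lambda'$, where $R_\lambda^0$ is the fixed space of $L_E$ and $R_\lambda'$ is its invariant complement. Both summands are $g_2$-stable. Apply Lemma \ref{heis} to $g_1$, and Lemma \ref{small}(ii) to $L_E$ acting on $R_\lambda'$. This shows that the normalized trace of $g$ on $\Theta\otimes R_\lambda'$ has absolute value at most $c(x)^{-1}+o(1)$.

It remains to bound $R_\lambda^0$. Since $L_E$ is the stabilizer of a $2h$-tuple of vectors, Frobenius reciprocity and the Cauchy--Schwarz inequality give
$$\dim R_\lambda^0\le\langle\chi|_{L_E},\omega|_{L_E}\rangle\le\langle\chi,\omega\pi^{2h}\rangle\le\langle\pi^{4h+1},1\rangle^{1/2}.$$
The last inner product counts the orbits of $L$ on $\NC^{4h+1}$, so it is $O_h(1)$ by Witt's lemma. The spaces $\Theta\otimes R_\lambda^0$ therefore have total dimension $O_h(|\NC|^{1/2})$. On the other hand, every nontrivial irreducible character of $L$ other than the Weil characters has degree $\gg|\NC|$, by \cite[Theorems 4.1 and 5.2]{TZ}. Hence $|\tau(g)|\le c(x)^{-1}+\eta_h+o(1)$ for every fixed $h$.
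\end{proof}

We can now complete the proof of Proposition \ref{as}. Let $\Sigma$ be the set of $1$-spaces of $\NC$, together with those of $\NC^*$ in the linear case. This is an $X$-set. Its orbits have size at least $n$, because $L$ is irreducible on $\NC$. Counting the vectors fixed by $\hat x$ gives
$$\fix_\Sigma(x)\ge c(x)^{-1}-o(1).$$
If $V$ is not as in (W2), Lemmas \ref{large}, \ref{small} and \ref{nonweil} show that $r(x)\le c(x)^{-1}+o(1)$ for all $x\ne1$. So $\one$ holds by Lemma \ref{crit}(iii). If $V$ is as in (W2), Lemmas \ref{large} and \ref{small}(ii) show that $r(x)^2\le c(x)^{-1}+o(1)$ and $s(x)\le1/2+o(1)$ for all $x\ne1$. So $\two$ holds. \hfill$\Box$

\begin{examp}\label{sharp}
Let $X=PSU_n(2)$ act on a Weil module, and let $x$ be the image of a transvection $z\in SU_n(2)$. Then $c(x)=4$. Each irreducible Weil character has degree $2^n/3+O(1)$ and takes the value $-2^{n-1}/3+O(1)$ at $z$. Using the lift $-z$, we get $d(x)\le1/2+o(1)$.

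Now decompose the permutation character of any large $X$-set $\Sigma$. The trivial constituents account for a proportion $o(1)$ of its degree. The Weil constituents are negative at $z$, and the others have ratio at most $1/4+o(1)$ by Lemma \ref{nonweil}. Hence $\mov_\Sigma(x)\ge3/4-o(1)$. The Weil module is primitive for large $n$, since proper subgroups of $X$ have index $\gg4^n$ \cite{KL}. So the constant $3/2$ in Theorem \ref{main5}(i) cannot be lowered.
\end{examp}

\section{Primitive linear groups}

In this section we prove Theorem \ref{main5}.

\subsection{Extraspecial case}
For a projective transformation $y$ over an algebraically closed field, let $\nu(y)$ be the codimension of the largest eigenspace of a preimage. We have $\nu([y,z])\le2\nu(y)$. For transformations $y'$ of $T'$ and $y''$ of $T''$, putting $y''$ in triangular form shows that
\begin{equation}\label{nu}
\nu(y'\otimes y'')\ge\nu(y')\dim T''.
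\end{equation}

We need the following consequence of the work of Hall, Liebeck and Seitz \cite{HLS}; a sharper form is \cite[Theorem 7.1]{GS}. {\it Fix $k$. Let $S<PGL(T)$ be a finite irreducible non-abelian simple group containing an element $z\ne1$ with $\nu(z)\le k$. If $\dim T$ is large enough, then either $S$ is classical and $T$ is its natural module (up to automorphisms), or $S$ is alternating and $T$ is its fully deleted permutation module.}

\begin{lemma}\label{modular}
Consider a sequence of finite irreducible subgroups $Y<PGL(T)$ over $\overline\FF_p$ with $\dim T\to\infty$, whose classical composition factors have bounded dimension. After passing to a subsequence, there is a large $Y$-set $\Sigma$ such that, for each fixed $k$, the elements with $\nu(y)\le k$ satisfy $\mov_\Sigma(y)=o(1)$.
\end{lemma}

\begin{proof}
1) Write $T=T_1\oplus\cdots\oplus T_b$, where $Y$ permutes the summands transitively and the stabilizer $Y_1$ of $T_1$ is primitive on $T_1$. An element moving $j$ summands has $\nu\ge(j/2)\dim T_1$. If $b\to\infty$, take $\Sigma$ to be the set of summands.

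Otherwise we may assume that $b$ is constant. Then the elements with $\nu\le k$ eventually stabilize every summand, and have $\nu\le k$ on each. As $Y_1$ has bounded index, its classical composition factors also have bounded dimension. A suitable set $\Sigma_1$ for $Y_1$ acting on $T_1$ gives the suitable set $Y\times_{Y_1}\Sigma_1$ for $Y$. So we may assume that $Y$ is primitive.

2) If $\min_{y\ne1}\nu(y)\to\infty$, take $\Sigma=Y$. So assume that there is $y\ne1$ with $\nu(y)$ bounded. Write $T=T'\otimes T''$, where $T'$ is tensor indecomposable and $y$ acts nontrivially on $T'$. By (\ref{nu}), $\dim T''$ is bounded, and passing to $T'$ does not increase $\nu$ for any element. So we may assume that $T=T'$.

Let $N$ be as in Lemma \ref{clifford}. Since $C_Y(N)\le N$, there is $1\ne z\in N$ with $\nu(z)\le2\nu(y)$: take $z=y$ or a suitable commutator. If $N$ is abelian, a lift of $z$ is conjugate to a nontrivial scalar multiple of itself, so $\nu(z)\ge(\dim T)/2$. If $N$ has at least two non-abelian simple factors, then $\nu(z)\ge(\dim T)^{1/2}$ by (\ref{nu}). Both are eventually impossible, so $N$ is non-abelian simple.

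By the result quoted above and our hypothesis, $N=\AAA_m$ with $m\to\infty$, $Y\le\SSS_m$, and $T$ is the fully deleted permutation module. A permutation moving $u$ points has $\nu\ge u/2-2$ on $T$. So we can take $\Sigma=\{1,\ldots,m\}$.
\end{proof}

\begin{propo}\label{extra}
Suppose that $X<PGL(V)$ is as in Lemma {\rm\ref{clifford}(i)}, with $V$ complex and $\dim V\to\infty$. After passing to a subsequence, one of the following holds.

{\rm (i)} Condition $\one$ holds.

{\rm (ii)} Condition $\two$ holds, $V$ is as in {\rm (W1)} with $q$ fixed, and $X$ has a classical composition factor whose dimension tends to infinity.
\end{propo}

\begin{proof}
Write $|N|=p^{2m}$, so that $\dim V=p^m$, and put $j(x):=\dim_{\FF_p}[N,x]$. By Lemma \ref{heis} and its proof, $r(x)\le p^{-j(x)/2}$, and $r(x)=0$ if $x\ne1$ and $j(x)=0$. If $p\to\infty$, or if $\min_{x\notin N}j(x)\to\infty$, then $\one$ holds by Lemma \ref{crit}(ii). So assume that $p$ is fixed and that $j(x)$ is bounded for some $x\notin N$.

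Let $\Sigma=N\setminus\{1\}$, with $X$ acting by conjugation. Every orbit generates $N$, so it has size at least $2m\to\infty$. Also $\fix_\Sigma(x)\ge p^{-j(x)}-o(1)$. Thus $\two$ holds by Lemma \ref{heis}. If the classical composition factors of $X$ have unbounded dimension, we arrive at (ii).

Suppose that they have bounded dimension. The group $X/N$ is faithful and irreducible on $N$. So $N\otimes\overline\FF_p$ is the sum of the $f$ Galois conjugates of an irreducible module $T$, and $j(x)=f\cdot\rank((x-1)|_T)$. It follows that $f$ is bounded and $\dim T\to\infty$. Apply Lemma \ref{modular} to the image of $X$ in $PGL(T)$. Since $\nu(x)\le j(x)$, the resulting set satisfies Lemma \ref{crit}(iv) with $\kappa=2^{-1/2}$. This gives (i).
\end{proof}

\subsection{Tensor induced case}

\begin{propo}\label{induced}
Suppose that $X<PGL(V)$ is as in Lemma {\rm\ref{clifford}(ii)} with $k\ge2$, where $V$ is complex and $\dim V\to\infty$. Then $\one$ holds along a subsequence.
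\end{propo}

\begin{proof}
If $k\to\infty$, let $\Sigma$ be the set of tensor factors and let $j(x)$ be the number of factors moved by $x$. Then Lemma \ref{crit}(iv) applies, by (\ref{tind}).

So assume that $k$ is constant and $\dim V_1\to\infty$. The stabilizer $X_1$ of the first factor induces an almost simple group on $V_1$. Let $\Sigma_1$ be the set provided for this group by Proposition \ref{as}, and form the large $X$-set
$$\Sigma:=X\times_{X_1}\Sigma_1=\Sigma_1\sqcup\cdots\sqcup\Sigma_k.$$
If $x$ moves a factor, then $r(x)=o(1)$ by (\ref{tind}). Otherwise $x=x_1\otimes\cdots\otimes x_k$, and $\mov_\Sigma(x)$ is the mean of the numbers $\mov_{\Sigma_i}(x_i)$.

If $\Sigma_1$ satisfies $\one$, then so does $\Sigma$, because $r(x)\le r(x_i)$ for each $i$. Suppose that $\Sigma_1$ satisfies $\two$. As $k\ge2$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
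r(x)\le\prod_{i=1}^kr(x_i)\le\prod_{i=1}^kr(x_i)^{2/k}\le\frac1k\sum_{i=1}^kr(x_i)^2\le\fix_\Sigma(x)+o(1).
\end{equation}
Moreover $r(x)\le2^{-1/2}+o(1)$ for $x\ne1$. So $\one$ holds by Lemma \ref{crit}(iii).
\end{proof}

\subsection{Tensor decomposable case}

\begin{propo}\label{general}
Every sequence of finite primitive subgroups $X<PGL(V)$, with $V$ complex and $\dim V\to\infty$, has a subsequence along which one of the following holds.

{\rm (i)} Condition $\one$ holds.

{\rm (ii)} $V=U\otimes W$ with $\dim U$ bounded and $W$ of Weil type over a fixed field. The group induced on $W$ satisfies $\two$ and has a classical composition factor whose dimension tends to infinity.
\end{propo}

\begin{proof}
For tensor indecomposable $V$ this follows, with $W=V$, from Lemma \ref{clifford} and Propositions \ref{as}, \ref{extra} and \ref{induced}. In general write $V=V_1\otimes\cdots\otimes V_k$, with tensor indecomposable factors and $\dim V_1\ge\cdots\ge\dim V_k\ge2$. We may assume that $k\ge2$, and that each of $k$ and $\dim V_2$ is constant or tends to infinity.

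\smallskip
1) Suppose that both are constant. Then $\dim V_1\to\infty$. The indecomposable case for $V_1$, together with Lemma \ref{crit}(i), gives (i) or (ii).

\smallskip
2) Suppose that $\dim V_2\to\infty$. By Lemma \ref{crit}(i) we may assume that $V=V_1\otimes V_2$, and that both factors satisfy $\two$, with sets $\Sigma_1$ and $\Sigma_2$. Let $\Sigma$ be their mixture. Then (\ref{amgm}) holds with $k=2$, and $r(x)\le2^{-1/2}+o(1)$ for $x\ne1$. So $\one$ holds by Lemma \ref{crit}(iii).

\smallskip
3) Suppose that $\dim V_2$ is constant and $k\to\infty$. By Jordan's theorem, primitive projective groups of bounded dimension have bounded order. So there is a constant $\kappa<1$ such that $r(x)\le\kappa^{j(x)}$, where $j(x)$ is the number of $i\ge2$ for which $x$ acts nontrivially on $V_i$.

Put $m:=\lfloor\sqrt{k-1}\rfloor$. For each $m$-subset $I$ of $\{2,\ldots,k\}$, let $X_I$ be the image of $X$ in $PGL(\bigotimes_{i\in I}V_i)$. This group is irreducible, so $|X_I|\ge4^m$. Let $\Sigma$ be the mixture of the sets $X_I$, with $X$ acting by left multiplication. Then $\Sigma$ is large, and $\mov_\Sigma(x)\le j(x)m/(k-1)$. So $\one$ holds by Lemma \ref{crit}(iv).
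\end{proof}

\subsection{Proof of Theorem \ref{main5}}
Suppose that the theorem fails for some $\eps$ and $M$. For each $C=1,2,\ldots$ choose a counterexample $(X,V)$, and apply Proposition \ref{general} to this sequence.

In case (i) of the proposition, we eventually obtain a set $\Sigma$ with all orbits of size at least $M$ and with $\mov_\Sigma(x)\le(1+\eps)\,d(x)$. So both statements of the theorem hold.

In case (ii), the deviation of $x$ on $W$ is at most its deviation on $V$, by Lemma \ref{basic}. So statement (i) of the theorem eventually holds by (\ref{threehalves}). Conditions (a) and (b) of statement (ii) also hold once $C$ is large. Both cases contradict the choice of $(X,V)$. \hfill$\Box$

\section{Artin representations of small conductor}

Throughout this section, we write an irreducible Artin representation as $\rho=\Ind_K^{\QQ}\psi$ with $[K:\QQ]$ as large as possible. Then the projective image $X$ of $\psi$ is primitive. We denote by $L$ the fixed field of the kernel of $\rho$. Root conductors are at least $1$, so we only need to consider bounds $B\ge1$.

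\begin{lemma}\label{upper}
For every class $\CL$ closed under quotients, $\beta_{\CL}\le\alpha_{\CL}$.
\end{lemma}

\begin{proof}
Let $1\le B<\beta_{\CL}$. By \cite{ABCZ}, only finitely many irreducible representations with image in $\CL$ have root conductor at most $B$. Let $F$ be a field of degree $n$ whose normal closure has Galois group in $\CL$. Every constituent of $\Ind_F^{\QQ}1$ has image in $\CL$, and has multiplicity at most its degree. So the constituents with root conductor at most $B$ have total degree $O(1)$. Since conductors are multiplicative, $\log\rd(F)\ge(1-O(1/n))\log B$. Hence $\alpha_{\CL}\ge B$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The upper bound is Lemma \ref{upper} for the class of all finite groups. For the lower bound, let $B<\alpha^{2/3}$. Choose $\eps>0$ and $M$ such that every number field of degree at least $M$ has root discriminant greater than $B^{3/2+\eps}$.

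Suppose that $\delta(\rho)\le B$. By Lemma \ref{cond}(i), $[K:\QQ]<M$. If $\dim\psi>C(\eps,M)$, then Theorem \ref{main5}(i) and Lemma \ref{cond}(ii) give a field of degree at least $M$ with root discriminant at most $B^{3/2+\eps}$, which is impossible. Hence $\dim\rho\le M\cdot C(\eps,M)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main4}}
Choose $\eps>0$ and $M$ such that every number field of degree at least $M$ has root discriminant greater than $B^{1+\eps}$. Put $C:=M\cdot\max\{1,C(\eps,M)\}$. If $\delta(\rho)\le B$ and $\dim\rho>C$, then $[K:\QQ]<M$ by Lemma \ref{cond}(i), and so $\dim\psi>C(\eps,M)$. Lemma \ref{cond}(ii) excludes the first alternative in Theorem \ref{main5}(ii). Hence condition (a) holds, as required. \hfill$\Box$

\subsection{Proof of Theorem \ref{main2}}
Let $C$ be as in Theorem \ref{main4}. If $n>C$ and $\delta_1(n)\le B$, then $n=aw$, where $a\le C^2$ and $w$ is one of
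$$q^m,\qquad\frac{q^m\pm1}2,\qquad\frac{q^m-(-1)^m}{q+1},\qquad\frac{q^m+(-1)^mq}{q+1}$$
with $2\le q\le C$. For $n\le T$ there are $O_B(\log T)$ choices for $m$, and $O_B(1)$ choices for the other parameters. \hfill$\Box$

\subsection{Proof of Theorem \ref{main3} and Corollary \ref{main3c}}
In view of Lemma \ref{upper}, we must show that $\beta_{\CL}\ge\alpha_{\CL}$. Let $B<\alpha_{\CL}$. Choose $\eps>0$ and an integer $M_0$ such that $\rd(F)>B^{1+\eps}$ for every field $F$ of degree at least $M_0$ whose normal closure has Galois group in $\CL$. Then choose $M\ge M_0$ so large that every classical group of dimension at least $M$ has order greater than $M_0!$ and is not a composition factor of any group in $\CL$.

Let $\rho$ have image $G\in\CL$, and suppose that $\delta(\rho)\le B$. The normal closure of any subfield of $L$ has Galois group in $\CL$. So $[K:\QQ]<M_0$ by Lemma \ref{cond}(i). Suppose that $\dim\psi>C(\eps,M)$. Lemma \ref{cond}(ii) again excludes the first alternative in Theorem \ref{main5}(ii). By condition (b), the group $H:=\Gal(L/K)$ has a classical composition factor $S$ of dimension at least $M$.

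The core of $H$ in $G$ has index at most $M_0!<|S|$. So $S$ is a composition factor of this core, and hence of $G$, contrary to the choice of $M$. Thus $\dim\rho\le M_0\cdot C(\eps,M)$. This proves the theorem.

For the corollary, let $\CL$ consist of the groups with no classical composition factor of dimension greater than $m$. Then $B<\alpha\le\alpha_{\CL}=\beta_{\CL}$. So the irreducible representations with image in $\CL$ and root conductor at most $B$ have bounded degree. By \cite{ABCZ} they are finite in number. \hfill$\Box$

\begin{remar}
Suppose that complex conjugation acts as a scalar in $\rho$. Then it stabilizes every summand of the induced module and has trivial projective image on each. So $K$ and the fields $F$ in Lemma \ref{cond} are totally real. For such representations, the lower bounds above therefore hold with $\alpha$ replaced by its analogue for totally real fields, which is at least $\Omega e^{\pi/2}=215.33\ldots$ under GRH \cite{O2}. The general bound in this case becomes $35.9\ldots$, in place of the value $14.67\ldots$ in \cite[\S3]{JR}.
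\end{remar}

\end{document}
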